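# A short proof of the Mukhin–Varchenko theorem on qKZB integrals at integer weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukhin and Varchenko showed that the admissible elliptic hypergeometric integrals stay holomorphic when highest weights become integers. We prove this without taking residues or following a moving contour. The denominators of the integrand are the edges of a directed graph, and a telescoping identity shows that poles of the integral come only from cycles of integer length. Admissibility excludes these cycles. We also obtain fixed contours, the residue formula and the finite-dimensional qKZB solutions. Counterexamples show that the printed theorem needs two amendments.

## 1. Introduction

**Known results.** Felder, Tarasov and Varchenko [FTV] solved the qKZB equation in a tensor product of Verma modules with generic highest weights $\Lambda_1,\dots,\Lambda_n$, using integrals $I_{\bar l\bar m}$. When a weight becomes a nonnegative integer, the integration cycle can be pinched and some of these integrals diverge.

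The main theorem of Mukhin and Varchenko [MV2, Theorem 2] says that $I_{\bar l\bar m}$ stays holomorphic unless $l_k,m_k>\Lambda_k\in\mathbb Z_{\ge0}$ for some $k$. They also compute the residues of the divergent integrals (their Theorem 3) and deduce solutions in finite-dimensional modules (their Theorem 5).

For the proofs they refer to the rational case [MV1, Theorems 10 and 12], where the continuation is obtained by deforming the cycle as the parameters move. I know of no other proof. Rains [R, §10] continues related elliptic Selberg integrals by moving contours and cancelling iterated residues.

**What is new.** We replace the analysis of the pinched cycle by the identity
$$1-E_1\cdots E_r=\sum_{j=1}^r E_1\cdots E_{j-1}(1-E_j).\tag{1}$$
It reduces the integral to integrals over straight tori. The whole proof of holomorphy is §3. It uses nothing from [MV1] or [MV2], nor the continuation theorem of [FTV] for generic weights. It also needs no independence assumption on the periods. Sections 4–6 treat contours, residues and the qKZB equation.

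**Two amendments.** As printed, [MV2, Theorem 2] is false in two respects, as we prove in §7.

1. Its condition on $2a_k-2s\eta$ omits some values of $s$. We restore them. For real weights only $s=0$ is missing, and this value is included in [MV1].
2. Its last sentence asserts that one $l$-dimensional contour serves all pairs $\bar l,\bar m$. Such a contour need not exist. We prove two replacements: a fixed torus for each term of the integrand, and one fixed $(l+1)$-dimensional chain for all pairs.

**Borrowed ideas.** Separating denominators that have no common zero is the classical method of multivariate partial fractions [L]. The vanishing of weight functions on strings is familiar from [TV] and [MV1]. The deformation in §4 is of a kind used for Feynman integrals. Collecting residues along a string, as in §5, is standard; see [BR].

## 2. The theorem

Fix positive integers $n,l,N$. Put $\mathbf e(u)=e^{2\pi\mathrm iu}$ and
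$$\hbar=-2\eta,\qquad a_k=\eta\Lambda_k,\qquad x_k=z_k+a_k,\qquad y_k=z_k-a_k .$$
Thus $y_k-x_k=\Lambda_k\hbar$. The parameters $(\lambda,\mu,\tau,p,\eta,z,a)$ range over the convex domain
$$\mathcal P=\{\operatorname{Im}\tau>0,\ \operatorname{Im}p>0,\ \operatorname{Im}\hbar>0\}.$$
Let $\mathcal P_0\subset\mathcal P$ be the convex subdomain where $\operatorname{Im}x_k>0>\operatorname{Im}y_k$ for all $k$. Put $Q=\mathbb Z+\mathbb Z_{\ge0}\tau+\mathbb Z_{\ge0}p$.

The theta function and the elliptic gamma function are
$$\theta_\tau(u)=2e^{\pi\mathrm i\tau/4}\sin\pi u\prod_{j\ge1}(1-\mathbf e(j\tau))(1-\mathbf e(j\tau+u))(1-\mathbf e(j\tau-u)),$$
$$\Gamma(u)=\prod_{\alpha,\beta\ge0}\frac{1-\mathbf e((\alpha+1)\tau+(\beta+1)p-u)}{1-\mathbf e(\alpha\tau+\beta p+u)} .$$
The poles of $\Gamma$ form the set $-Q$, and its zeros form the set $\tau+p+Q$. Comparing the products gives
$$\Gamma(u)\Gamma(-u)\,\theta_\tau(u)\theta_p(u)=\kappa,\qquad \operatorname*{Res}_{u=0}\Gamma(u)=-\frac g{2\pi\mathrm i},\tag{2}$$
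where $g^{-1}=\prod_{j\ge1}(1-\mathbf e(j\tau))(1-\mathbf e(jp))$ and $\kappa=e^{\pi\mathrm i(\tau+p)/4}/g$.

Let $\bar l,\bar m\in\mathbb Z_{\ge0}^n$ both have sum $l$. A *colouring of type $\bar l$* is a map $c:\{1,\dots,l\}\to\{1,\dots,n\}$ taking each value $k$ exactly $l_k$ times. With $\theta=\theta_\tau$ and $\lambda_k=\lambda+2\eta l_k-2\eta\sum_{j<k}(\Lambda_j-2l_j)$, set
$$P_c=\prod_{i=1}^l\Big[\theta(t_i-x_{c(i)}+\lambda_{c(i)})\prod_{k<c(i)}\theta(t_i-y_k)\prod_{k>c(i)}\theta(t_i-x_k)\Big]\prod_{c(i)<c(j)}\frac{\theta(t_i-t_j-\hbar)}{\theta(t_i-t_j)}.\tag{3}$$
The weight function, in the explicit form of [FTV, §3.3], is
$$w_{\bar l}(t,\lambda,\tau)=\prod_{i<j}\frac{\theta(t_i-t_j)}{\theta(t_i-t_j-\hbar)}\ \prod_{i,k}\frac1{\theta(t_i-x_k)}\ \sum_{c\text{ of type }\bar l}P_c .$$
For a colouring $d$ of type $\bar m$, define $\mu_k$ and $P'_d$ in the same way from $(\bar m,\mu,p)$.

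Let $\xi$ be entire and $4\eta N$-periodic. When $\eta$ varies, we keep the $N$-periodic function $u\mapsto\xi(4\eta u)$ fixed. Put
$$\Xi=\xi\Big(p\lambda+\tau\mu-2\sum_k a_kz_k+4\eta\sum_i t_i\Big).$$
On $\mathcal P_0$ the hypergeometric integral is $I_{\bar l\bar m}=\int_{[0,N]^l}X_{\bar l\bar m}\,dt$, where
$$X_{\bar l\bar m}=\Xi\ \prod_{i,k}\frac{\Gamma(t_i-y_k)}{\Gamma(t_i-x_k)}\ \prod_{i<j}\frac{\Gamma(t_i-t_j+\hbar)}{\Gamma(t_i-t_j-\hbar)}\ w_{\bar l}(t,\lambda,\tau)\,w_{\bar m}(t,\mu,p).$$
By (2), $X_{\bar l\bar m}=\sum_{c,d}X_{cd}$ with
$$X_{cd}=\kappa^{-nl}\,\Xi\,P_cP'_d\ \prod_{i,k}\Gamma(x_k-t_i)\Gamma(t_i-y_k)\ \prod_{i\ne j}\frac{\Gamma(t_i-t_j+\hbar)}{\Gamma(t_i-t_j)}.\tag{4}$$
Each $X_{cd}$ is $N$-periodic in every $t_i$.

At a given point of $\mathcal P$, let $B(\bar l)=\{k:\Lambda_k\in\mathbb Z_{\ge0},\ l_k>\Lambda_k\}$. The index $\bar l$ is *admissible* if $B(\bar l)=\varnothing$. Our hypothesis on the point is:

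> **(H)** For all $k,k'$ and all integers $0\le s<l$, we have $y_{k'}-x_k-s\hbar\notin Q$, unless $k'=k$ and $\Lambda_k=s$.

**Theorem 1.** *The integral $I_{\bar l\bar m}$ extends to a single-valued meromorphic function on $\mathcal P$. It is holomorphic, jointly in all parameters, at every point where* (H) *holds and $B(\bar l)\cap B(\bar m)=\varnothing$.*

To compare hypotheses, let $\mathbb L=\mathbb Z+\mathbb Z\tau+\mathbb Zp$. For $k'\ne k$, [MV2, §4.2] assumes the stronger condition
$$y_{k'}-x_k-s\hbar\notin\mathbb L\qquad(k'\neq k,\ |s|<l).\tag{Z}$$
For $k'=k$, it assumes $(\Lambda_k-s)\hbar\notin\mathbb L$ for $0<s<\min(l,\operatorname{Re}\Lambda_k)$. We exclude only $Q$, but do so for all $0\le s<l$ with $s\ne\Lambda_k$. This is the first amendment. For real $\Lambda_k$ the cases $s>\Lambda_k$ hold automatically.

## 3. Proof of Theorem 1

### The graph

Put $t_0=0$. We use directed multigraphs on the vertices $0,1,\dots,l$. An edge $f:i\to j$ of *length* $b_f$ stands for the factor $1-E_f$, where
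$$E_f=\mathbf e(t_i-t_j+b_f).$$
A *cycle* is a directed cycle without repeated vertices. Its length $b_\gamma$ is the sum of the lengths of its edges. The product $\prod_{f\in\gamma}E_f=\mathbf e(b_\gamma)$ does not depend on $t$.

By (2), the product $\prod_{i\ne j}\Gamma(t_i-t_j)^{-1}$ is entire and cancels the denominators of $P_c$ and $P'_d$. The remaining denominators in (4) form the following graph $\mathbb G$. Here $i,j\ge1$, and there is one edge for each $\nu=\alpha\tau+\beta p$, indexed by $\alpha,\beta\ge0$. An edge is *basic* if $\nu=0$.

| Factor | Edge | Length | $P_c$ cancels the basic edge if |
|---|---|---|---|
| $\Gamma(x_k-t_j)$ | $0\to j$ | $x_k+\nu$ | $k>c(j)$ |
| $\Gamma(t_i-t_j+\hbar)$ | $i\to j$ | $\hbar+\nu$ | $c(i)>c(j)$ |
| $\Gamma(t_i-y_k)$ | $i\to0$ | $-y_k+\nu$ | $c(i)>k$ |

The last column is read off from (3), since $\theta(u)/(1-\mathbf e(\pm u))$ is entire. On $\mathcal P_0$ all lengths have positive imaginary part.

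If a graph has no cycle, its vertices can be ordered so that every edge descends. Hence, for any $M>0$, there are real numbers $v_0=0,v_1,\dots,v_l$ with
$$|v_i-v_j|\le lM\ \text{ for all }i,j,\qquad v_i-v_j\ge M\ \text{ for every edge }i\to j.\tag{5}$$

### Poles come from cycles

**Lemma 1.** *Let $G\subset\mathbb G$ be a subgraph. Let $F$ be holomorphic on $\mathbb C^l\times\mathcal P$ and $N$-periodic in each $t_i$. Then*
$$J=\int_{[0,N]^l}\frac{F\,dt}{\prod_{f\in G}(1-E_f)}$$
*extends meromorphically from $\mathcal P_0$ to $\mathcal P$. It is holomorphic wherever no cycle of $G$ has integer length.*

*Proof.* It suffices to work on a convex open set $U\Subset\mathcal P$ that meets $\mathcal P_0$, since an increasing sequence of such sets exhausts $\mathcal P$. Choose $M>0$ with $\operatorname{Im}b_f>-M$ on $U$ for all $f$.

All but finitely many edges satisfy $\operatorname{Im}b_f>lM+1$ throughout $U$. The product of their factors converges and has no zeros on the strip
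$$\Sigma=\{t:\ |\operatorname{Im}(t_i-t_j)|<lM+1\ \text{ for }0\le i,j\le l\}.$$
Absorb this product into $F$. Now $G$ is finite and $F$ is holomorphic on $\Sigma\times U$. We prove the claim for all such $F$ by induction on the number of edges.

Suppose that $G$ has a cycle $\gamma$. Apply (1) to its edges. This writes $(1-\mathbf e(b_\gamma))J$ as a sum of integrals of the same kind, each with one edge deleted. The factor $1-\mathbf e(b_\gamma)$ is nonzero on $\mathcal P_0$ and vanishes only where $b_\gamma\in\mathbb Z$. The claim follows by induction.

Suppose that $G$ has no cycle, and take $v$ as in (5). For parameters in $U\cap\mathcal P_0$, translate the torus by $\mathrm i\sigma v$ with $0\le\sigma\le1$. It stays in $\Sigma$, and every $|E_f|$ starts below $1$ and decreases. So the integral is unchanged. On the final torus $|E_f|<1$ for all parameters in $U$, so the integral over it is holomorphic on $U$. ∎

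### Admissibility excludes cycles of integer length

Let $G_{cd}$ be $\mathbb G$ without the basic edges that $P_c$ or $P'_d$ cancels according to the table. Lemma 1 applies to $X_{cd}$ with $G=G_{cd}$. This proves meromorphy.

Suppose that a cycle of $G_{cd}$ has integer length at a point satisfying (H). It passes through $0$, since otherwise its length has positive imaginary part. So it has the form $0\to i_0\to\dots\to i_s\to0$ with $0\le s<l$, and its length is
$$x_k+s\hbar-y_{k'}+\textstyle\sum\nu$$
for some $k,k'$. By (H), $k'=k$ and $\Lambda_k=s$. Then $\sum\nu\in\mathbb Z$, so all edges of the cycle are basic. None of them was cancelled, so the table gives
$$k\le c(i_0)\le c(i_1)\le\dots\le c(i_s)\le k.\tag{6}$$
Thus $l_k\ge s+1>\Lambda_k$. The same argument for $d$ gives $m_k>\Lambda_k$. Hence $k\in B(\bar l)\cap B(\bar m)$.

If this intersection is empty, there is no such cycle. By Lemma 1, the integral of every $X_{cd}$ is then holomorphic at the point. This proves Theorem 1. ∎

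## 4. Fixed contours

**Theorem 2.** *Let $\zeta^0\in\mathcal P$ satisfy* (H). *The following formulas hold near $\zeta^0$ for all pairs $\bar l,\bar m$ with $B(\bar l)\cap B(\bar m)=\varnothing$ at $\zeta^0$.*

(a) *There are tori $T_{cd}$, depending only on $\zeta^0,c,d$, such that*
$$I_{\bar l\bar m}=\sum_{c,d}\int_{T_{cd}}X_{cd}\,dt .$$

(b) *There is a compact $(l+1)$-chain $\mathcal T$, depending only on $\zeta^0$, such that*
$$I_{\bar l\bar m}=\int_{\mathcal T}X_{\bar l\bar m}(t;z,a_1+\varepsilon,\dots,a_n+\varepsilon)\,\frac{d\varepsilon}{2\pi\mathrm i\varepsilon}\wedge dt .$$

**Lemma 2.** *In Lemma 1, suppose that no cycle of $G$ has integer length at $\zeta^0$. Then near $\zeta^0$ the function $J$ is the integral of the same form over a fixed torus $T$. This torus avoids the poles and does not depend on $F$.*

*Proof.* For real $\vartheta$, put $\omega=\vartheta+\mathrm i$ and $\rho(w)=\operatorname{Re}w-\vartheta\operatorname{Im}w$, so that $\rho(\omega)=0$. Choose $\vartheta$ with $\rho(b_\gamma)\notin\mathbb Z$ at $\zeta^0$ for every cycle $\gamma$. This excludes only countably many values.

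Choose $M>0$ with all $\operatorname{Im}b_f>-M$ at $\zeta^0$. Call $f$ *short* if $\operatorname{Im}b_f\le lM$ there. There are finitely many short edges. Call a short edge $f:i\to j$ *active* at $u\in(\mathbb R/\mathbb Z)^l$ if $u_i-u_j+\rho(b_f)\in\mathbb Z$, where $u_0=0$.

By the choice of $\vartheta$, the edges active at $u$ contain no cycle. So some $v$ satisfies (5) for them. The same $v$ works near $u$, where no new edge is active. Conditions (5) are convex in $v$, so a partition of unity gives a smooth periodic $v(u)$ that works at every $u$. Put
$$T=\{u+\omega v(u):u\in[0,N]^l\}.$$

On $T$, no quantity $t_i-t_j+b_f$ is an integer. For an inactive short edge, its image under $\rho$ is not an integer. For every other edge, its imaginary part is positive.

Both facts persist along the ray $a_k=a_k^0+\sigma\omega$ (all $k$, $\sigma\ge0$), because $\rho(b_f)$ is constant and $\operatorname{Im}b_f$ does not decrease. So the integral over $T$ is holomorphic near this ray.

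For large $\sigma$ the ray lies in $\mathcal P_0$. There both facts also hold with $v$ replaced by $\epsilon v$, for $0\le\epsilon\le1$. Hence the integral over $T$ equals $J$ near such a point. By the identity theorem it equals $J$ near $\zeta^0$. ∎

*Proof of Theorem 2.* For (a), apply Lemma 2 to each $G_{cd}$.

For (b), add $\varepsilon$ to every $a_k^0$. This adds $2\varepsilon$ to the length of each cycle through $0$. Only finitely many cycles have $\operatorname{Im}b_\gamma$ below a given bound. So on a sufficiently small circle $|\varepsilon|=\varepsilon_0$, no cycle of the full graph $\mathbb G$ has integer length.

By Lemma 2 and compactness, the circle splits into finitely many arcs $A_j$, each with one torus $T_j$ that serves all $\bar l,\bar m$. Take $\mathcal T=\sum_j A_j\times T_j$. Then (b) is Cauchy's formula in $\varepsilon$, which applies by Theorem 1. ∎

## 5. Residues

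All factors of $X_{\bar l\bar m}$ except $\Xi$ are $1$-periodic. So the integral for $(N,\xi)$ is $N^l$ times the integral for $(1,\bar\xi)$, where $\bar\xi(u)=\frac1N\sum_{j=0}^{N-1}\xi(u+4\eta j)$. We therefore take $N=1$, and put $I=\Xi$ when $l=0$. Let $\delta_k$ be the $k$-th unit vector.

**Theorem 3.** *Let $1\le r\le\min(l_k,m_k)$. Then $I_{\bar l\bar m}$ has at most a simple pole along $\Lambda_k=r-1$, and*
$$\operatorname*{Res}_{a_k=(r-1)\eta}I_{\bar l\bar m}=\frac{l!\,C}{(l-r)!}\ \prod_{s=0}^{r-1}\theta_\tau(\lambda_k+s\hbar)\,\theta_p(\mu_k+s\hbar)\cdot I_{\bar l-r\delta_k,\,\bar m-r\delta_k}\Big|_{\Lambda_k=-r-1}.\tag{7}$$
*Here, with $S=\{x_k+s\hbar:0\le s<r\}$,*
$$C=-\frac{g^{r+1}}{4\pi\mathrm i\,\kappa^r}\prod_{s=1}^{r-1}\frac{\Gamma(-s\hbar)\Gamma((s+1)\hbar)}{\Gamma(\hbar)}\ \prod_{t\in S}\Big[\prod_{j<k}\frac{\Gamma(x_j-t)}{\Gamma(y_j-t)}\prod_{j>k}\frac{\Gamma(t-y_j)}{\Gamma(t-x_j)}\Big].$$

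*Proof.* The hyperplane $a_k=(r-1)\eta$ is connected in $\mathcal P$, and $I_{\bar l\bar m}$ is meromorphic. So we may compute the order and the residue on any open piece of it. Write $x=x_k$, $y=y_k$, $h=r\operatorname{Im}\hbar$, and work in the convex region
$$0<\operatorname{Im}x<\operatorname{Im}\hbar,\qquad \operatorname{Im}y<h<\min(\operatorname{Im}\tau,\operatorname{Im}p),$$
$$\operatorname{Im}y_j<0,\quad\operatorname{Im}x_j>h\qquad(j\ne k).$$
It meets both $\mathcal P_0$ and the hyperplane. In the strip $0\le\operatorname{Im}t_i\le h$, the sums $\sum P_c$ and $\sum P'_d$ are holomorphic, because a symmetric function cannot have a simple pole along a diagonal.

*Step 1: the polar part.* Start with $\operatorname{Im}y<0$. Let $X_0=X_{\bar l\bar m}$ and $X_{j+1}=2\pi\mathrm i\operatorname{Res}_{t_{j+1}=x+j\hbar}X_j$. In $X_j$, the gamma factors linking a remaining variable $t$ to $x,y,t_1,\dots,t_j$ telescope to
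$$\phi_j(t)=\Gamma(t-y)\,\Gamma(x+j\hbar-t)\,\frac{\Gamma(t-x+\hbar)}{\Gamma(t-x-(j-1)\hbar)} .$$
For $j<r$, its only pole in the strip modulo $\mathbb Z$ is the simple pole $x+j\hbar$. For $j=r$ it has none.

Let $J_j(b)$ be the integral of $X_j/(l-j)!$ over $([0,1]+\mathrm ib)^{l-j}$. Raise all lines together from height $0$ to height $h$, except that they cross the pole one at a time, by a step smaller than $\operatorname{Im}\hbar$. No pole involving two integration variables is met. In each residue the other lines can return to height $0$, and by symmetry the $l-j$ residues are equal. Thus
$$J_j(0)=J_j(h)+J_{j+1}(0)\quad(j<r),\qquad J_r(0)=J_r(h).$$
It follows that $I_{\bar l\bar m}=l!\sum_{j=0}^rJ_j(h)$.

Each $J_j(h)$ is a holomorphic function on the whole region times
$$\prod_{s=0}^{j-1}2\pi\mathrm i\operatorname*{Res}_{t=x+s\hbar}\phi_s=\prod_{s=0}^{j-1}g\,\Gamma(x+s\hbar-y)\frac{\Gamma((s+1)\hbar)}{\Gamma(\hbar)}.\tag{8}$$
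On the hyperplane $y=x+(r-1)\hbar$, the only singular factor is the one with $s=r-1$, which occurs only for $j=r$. It contains $\Gamma(2a_k-2(r-1)\eta)$, whose pole in $a_k$ is simple with residue $-g/(4\pi\mathrm i)$.

*Step 2: the remaining integral.* On the hyperplane,
$$\phi_r(t)=\Gamma(\tilde x-t)\Gamma(t-\tilde y),\qquad \tilde x=x+r\hbar,\quad \tilde y=y-r\hbar .$$
These are the values of $x_k,y_k$ for the weight $-r-1$. Since $\sum_{t\in S}t=rz_k$, the factor $\Xi$ also becomes the one for that weight.

As in (6), $P_c$ vanishes at $(t_1,\dots,t_r)=(x,x+\hbar,\dots,y)$ unless $c(1)=\dots=c(r)=k$. For a remaining variable $t$ of colour less than $k$, respectively greater than $k$, the factors in (3) telescope:
$$\theta(t-x)\prod_{u\in S}\frac{\theta(t-u-\hbar)}{\theta(t-u)}=\theta(t-\tilde x),\qquad\theta(t-y)\prod_{u\in S}\frac{\theta(u-t-\hbar)}{\theta(u-t)}=\theta(t-\tilde y).$$
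All differences $\lambda_j-x_j$ are unchanged when $(l_k,\Lambda_k)$ is replaced by $(l_k-r,-r-1)$. So $\sum P_c$ becomes the corresponding sum for the new data, multiplied by
$$\prod_{t\in S}\Big[\theta(t-x+\lambda_k)\prod_{j<k}\theta(t-y_j)\prod_{j>k}\theta(t-x_j)\Big].$$
The same holds for $\sum P'_d$.

For $t\in S$ and $j\ne k$, combine these theta factors with $\kappa^{-1}\Gamma(x_j-t)\Gamma(t-y_j)$ using (2). This gives the bracket in $C$. The residue of (8) and the remaining $\kappa^{-r}$ give the rest of $C$, proving (7). ∎

**Several integer weights.** Let $\zeta^0$ satisfy (H) and (Z), and put $B=B(\bar l)\cap B(\bar m)$. By §3, the only polar hyperplanes through $\zeta^0$ are $\Lambda_k=\Lambda_k^0$ with $k\in B$. By Theorem 3,
$$\prod_{k\in B}(a_k-\eta\Lambda_k^0)\,I_{\bar l\bar m}$$
is holomorphic at $\zeta^0$.

Its value there is the multiple residue of [MV2, Theorem 3]. It is obtained by applying (7) successively for each $k\in B$, with $r=\Lambda_k^0+1$. Indeed, the change $(l,x_k,y_k)\mapsto(l-r,\,x_k+r\hbar,\,y_k-r\hbar)$ preserves (H) and (Z) and removes $k$ from $B$.

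At each step, (Z) makes the bracket in $C$ finite and nonzero, and (H) gives $s\hbar\notin Q$ for $1\le s<r$. So $C$ is holomorphic. It is nonzero unless $r\ge2$ and $r\hbar\in\tau+p+Q$.

This exception is not noted in [MV2], and (7) corrects the scalar printed there. For example, when $l=1$ and $k=2$, the theta factor is $\theta_\tau(\lambda+2\eta-2a_1)$ rather than $\theta_\tau(\lambda+2\eta)$.

## 6. Solutions in finite-dimensional modules

Assume $\sum_k\Lambda_k=2l$. Let $V_\Lambda=\bigoplus_{j\ge0}\mathbb Ce_j$, with $he_j=(\Lambda-2j)e_j$. Let $S_\Lambda$ be the span of the $e_j$ with $j>\Lambda$ if $\Lambda\in\mathbb Z_{\ge0}$, and zero otherwise. Put $L_\Lambda=V_\Lambda/S_\Lambda$.

The zero weight space $V[0]$ of $\bigotimes V_{\Lambda_k}$ has basis $e_{\bar l}$. The admissible $e_{\bar l}$ give a basis of the zero weight space $L[0]$ of $\bigotimes L_{\Lambda_k}$. Put
$$u=e^{-\pi\mathrm i\lambda\mu/2\eta}\sum_{\bar l,\bar m} I_{\bar l\bar m}\,e_{\bar l}\otimes e_{\bar m},$$
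and let $u_{\rm adm}$ be the same sum over admissible $\bar l,\bar m$.

The qKZB operators are
$$K_j(\lambda;\tau,p)=R_{j,j-1}(z_j-z_{j-1}+p)\cdots R_{j,1}(z_j-z_1+p)\,\mathsf T_j\,R_{j,n}(z_j-z_n)\cdots R_{j,j+1}(z_j-z_{j+1}).$$
Here $\mathsf T_j$ shifts $\lambda$ by $-2\eta h^{(j)}$. The operator $R_{j,k}$ is the elliptic $R$-matrix of modulus $\tau$ with dynamical argument $\lambda-2\eta\sum_{s<k,\,s\ne j}h^{(s)}$. With $\psi(\lambda)=e^{-\pi\mathrm i\lambda^2/4\eta}$, define the diagonal operators
$$D_j(\lambda)=\frac{\psi(\lambda-2\eta\sum_{k\le j}h^{(k)})}{\psi(\lambda-2\eta\sum_{k<j}h^{(k)})}\ e^{\pi\mathrm i\eta\Lambda_j(\sum_{k<j}\Lambda_k-\sum_{k>j}\Lambda_k)}.$$

In this section only, we use two results of [FTV], in the conventions of [MV2], which also uses them.

- **Generic solutions** [FTV, Theorem 31]. For generic parameters with $\sum\Lambda_k=2l$,
$$\begin{aligned}u(z+p\delta_j)&=\big(K_j(\lambda;\tau,p)\otimes D_j(\mu)^{-1}\big)\,u(z),\\ u(z+\tau\delta_j)&=\big(D_j(\lambda)^{-1}\otimes K_j(\mu;p,\tau)\big)\,u(z).\end{aligned}\tag{9}$$
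- **$R$-matrices** [FTV, §3]. The $R$-matrix is meromorphic. At any given weights $\Lambda,\Lambda'$ and generic other arguments, it is regular and preserves $S_\Lambda\otimes V_{\Lambda'}+V_\Lambda\otimes S_{\Lambda'}$.

**Corollary 4.** *For any weights $\Lambda^0$ with sum $2l$, the function $u_{\rm adm}$ is holomorphic wherever* (H) *holds. It satisfies* (9) *in $L[0]\otimes L[0]$, as an identity of meromorphic functions. If $\xi$ is also $2a_j^0$-periodic, then $u_{\rm adm}$ is $1$-periodic in $z_j$.*

*Proof.* Holomorphy is Theorem 1. To prove (9), take the parameters other than the weights generic, and fix an admissible $\bar m$. Since $D_j$ is diagonal, the $e_{\bar m}$-component of the first equation involves only the integrals $I_{\bar l\bar m}$ with this $\bar m$. By Theorem 1 they are holomorphic at $\Lambda^0$ for every $\bar l$. Let $\Lambda\to\Lambda^0$ and project $V[0]$ to $L[0]$. For the second equation, fix an admissible $\bar l$ instead.

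The difference $X_{cd}(z+\delta_j)-X_{cd}(z)$ has the form (4), with $\xi$ replaced by $\xi(\,\cdot-2a_j)-\xi$. Under the periodicity assumption it vanishes identically at $a=a^0$. By Lemma 2, so does its continued integral. ∎

## 7. Why the amendments are needed

In both examples $l=N=1$, and $\lambda,\mu$ are generic. Then $\Xi$ can be any holomorphic function of $w=\mathbf e(t)\in\mathbb C^*$.

### The range of $s$

Let $n=1$ and $\operatorname{Im}\tau>\operatorname{Im}p$, with $1,\tau,p$ linearly independent over $\mathbb Q$. The conditions of [MV2, §4.2] reduce to $\hbar\notin\mathbb L$. Take $\Lambda^0=p/\hbar$, that is, $y=x+p$. The only index is admissible.

Start in $\mathcal P_0$ and raise the line of integration to just above $x+p$. The new integral is holomorphic near $y=x+p$. The residues collected at $x$ and $x+p$ are nonzero multiples of
$$\Xi(x)\,\Gamma(x-y)\qquad\text{and}\qquad\Xi(x+p)\,\Gamma(x+p-y).$$
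Both gamma factors have a simple pole at $y=x+p$. The two values of $\Xi$ can be prescribed independently, so $I$ has a pole for suitable $\xi$.

The choice $\hbar=p/2$ gives $\Lambda^0=2$, and shows that $s=0$ cannot be omitted. A choice with $\operatorname{Re}(p/\hbar)<0$ shows that the values $s\ge\operatorname{Re}\Lambda_k$ cannot all be omitted for nonreal weights.

### No common $l$-dimensional contour

We first record a fact. Let $f\not\equiv0$ be meromorphic on $\mathbb C^*$, and let $Z$ be a closed contour avoiding its poles. If $\int_Z\varphi f\,dw=0$ for all Laurent polynomials $\varphi$, then $Z$ has winding number zero about every pole.

To see this, write the homology class of $Z$ as $n_0$ times a circle about $0$, plus multiples of small circles about finitely many poles. Let the polynomial $\varphi_0\neq0$ cancel these poles. Testing with $w^j\varphi_0$, $j\in\mathbb Z$, shows that all Laurent coefficients of $n_0\varphi_0f$ on the first circle vanish. So $n_0=0$. Testing with polynomials that isolate one pole then kills the other coefficients.

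Now take $n=3$ and $\Lambda^0=(1,0,1)$, with the other parameters generic. Both (H) and the hypotheses of [MV2] hold. Consider the pairs $(\bar l,\bar m)=(\delta_1,\delta_2)$ and $(\delta_3,\delta_2)$, for which $B(\bar l)=\varnothing$. At $a^0$, both integrands have a simple pole at $z_2=x_2=y_2$ whenever $\Xi(z_2)\ne0$.

For the first pair, this pole comes from the edge of length $-y_2$. The contour of Lemma 2 misses the ray $z_2-\mathbb R_{\ge0}\,\omega$, so its winding number about $\mathbf e(z_2)$ is $0$. For the second pair, the pole comes from the edge of length $x_2$. The contour misses $z_2+\mathbb R_{\ge0}\,\omega$, so its winding number is $1$.

By the fact above, a contour representing both integrals for all $\xi$ would have winding number both $0$ and $1$. This is impossible.

Letting the contour depend on $\xi$ does not help. There are countably many homology classes of contours, and each works only on a proper closed subspace of the functions $\xi$. By Baire's theorem, some $\xi$ admits no common contour.

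## References

- [BR] F. J. van de Bult, E. M. Rains, *Limits of multivariate elliptic beta integrals and related bilinear forms*, arXiv:1110.1460.
- [FTV] G. Felder, V. Tarasov, A. Varchenko, *Monodromy of solutions of the elliptic quantum Knizhnik–Zamolodchikov–Bernard difference equations*, Internat. J. Math. 10 (1999); arXiv:q-alg/9705017. Theorem numbers are as cited in [MV2].
- [L] E. K. Leinartas, *Factorization of rational functions of several variables into partial fractions*, Izv. Vyssh. Uchebn. Zaved. Mat. (1978), no. 10.
- [MV1] E. Mukhin, A. Varchenko, *The quantized Knizhnik–Zamolodchikov equation in tensor products of irreducible $sl_2$-modules*, arXiv:q-alg/9709026.
- [MV2] E. Mukhin, A. Varchenko, *Solutions of the qKZB equation in tensor products of finite dimensional modules over the elliptic quantum group $E_{\tau,\eta}sl_2$*, arXiv:q-alg/9712056.
- [R] E. M. Rains, *Transformations of elliptic hypergeometric integrals*, Ann. of Math. 171 (2010); arXiv:math/0309252.
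- [TV] V. Tarasov, A. Varchenko, *Geometry of $q$-hypergeometric functions as a bridge between Yangians and quantum affine algebras*, Invent. Math. 128 (1997); arXiv:q-alg/9604011.
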